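\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[top=3.5cm, bottom=3cm, left=3.2cm, right=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{reminder}[theorem]{Reminder}
\numberwithin{equation}{section}

\newcommand{\Dqc}{D_{\operatorname{qc}}}
\newcommand{\Db}{D^b_{\operatorname{coh}}}
\newcommand{\Dsg}{D_{\operatorname{sg}}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ssupp}{\operatorname{supp}_{\operatorname{sg}}}
\newcommand{\sing}{\operatorname{sing}}
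\newcommand{\cx}{\operatorname{cx}}
\newcommand{\susp}[1]{\langle #1\rangle^{(-\infty,0]}}
\newcommand{\Susp}[1]{\overline{\langle #1\rangle}^{(-\infty,0]}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\title{Proxy small preaisles without recollements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Proxy smallness, preaisles, singularity categories, complete intersections}
\subjclass[2020]{14F08 (primary), 13D09, 18G80, 14B05}

\begin{document}

\begin{abstract}
    Hrbek, Lank, Le Gros and Pavon showed that a $t$-proxy small tensor preaisle of bounded coherent complexes on a Noetherian scheme, closed under summands, is determined by its image in the singularity category and its Thomason filtration. We deduce this from one elementary lemma on factoring morphisms. We also give direct proofs of their characterization of locally complete intersection schemes and of their classification of preaisles on such schemes.
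\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{What is known}

A bounded coherent complex over a Noetherian ring is proxy small if it finitely builds a perfect complex with the same support \cite{DGI06}. Pollitz proved that the local rings over which this always happens are the complete intersections \cite{Pol19}. A tensor version for separated schemes is in \cite{BILP22}. Proxy small thick subcategories can often be recovered from their supports and their images in the singularity category. Stevenson did this for complete intersections \cite[\S 4]{Ste14a}, and Takahashi for locally dominant rings \cite{Tak25}; see also \cite{KT26}. Suspended subcategories containing the ring were classified over complete intersections in \cite{Tak23}.

Hrbek, Lank, Le Gros and Pavon \cite{HLLP26} extended this picture to preaisles on any Noetherian scheme $X$. Their proof, the only one we know of, runs through the homotopy category $K(\operatorname{Inj}(X))$. They enlarge a preaisle to an aisle there, show that it is glued along Krause's recollement, follow tensor actions through the three categories of the recollement, and then return to compact objects. Their applications also rely on a compact generation theorem for aisles generated by coherent complexes, and on a local-to-global principle for aisles in $K(\operatorname{Inj}(X))$.

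\subsection{What we do}

We reprove their main theorem and its applications, in the same generality, without any of these tools.

\subsubsection{Overview}

To show that a complex belongs to a subcategory closed under summands, it is enough to factor its identity through that subcategory. The main theorem reduces to the fact that a suitable factorization property passes to extensions (Lemma~\ref{lem:factor}). Its proof is all of \S\ref{sec:structure}. The only input is the description of compactly generated $\otimes$-aisles by Thomason filtrations, which the statement already involves.

For the applications, we run Bergh's reduction of complexity \cite{Ber09} on the scheme itself. A cohomology operator at a point extends to $X$ after twisting by a perfect complex. The twist is bounded above independently of the operator, so an operator of large degree keeps us inside the preaisle. This yields a single triangle (Proposition~\ref{prop:triangle}) on which both applications rest.

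\subsubsection{$t$-$\otimes$-proxy small objects}

A subcategory is \emph{$\otimes$-suspended} if it is closed under $[1]$, extensions, direct summands, and tensoring with $\Perf^{\leq 0}(X)$. Let $\susp{M}_\otimes$ be the smallest such subcategory of $\Dqc(X)$ containing $M$, and $\Susp{M}_\otimes$ the smallest one which is also closed under coproducts. Following \cite{HLLP26}, $M$ is \emph{$t$-$\otimes$-proxy small} if $\Susp{M}_\otimes$ is compactly generated and all its perfect complexes lie in $\susp{M}_\otimes$. The remaining terminology is recalled in \S\ref{sec:prelim}.

\subsubsection{Structural result}

For a class $\cS\subseteq\Dqc(X)$, or a single object, put
\[
    \phi_{\cS}(i)=\bigcup_{S\in\cS}\ \bigcup_{j\geq i}\supp\cH^j(S).
\]
The following is \cite[Theorem 1.1]{HLLP26}, with the inverse map written out.

\begin{theorem}\label{thm:main}
    Let $X$ be a Noetherian scheme and $\cA\subseteq\Db(X)$ a $\otimes$-suspended subcategory generated by $t$-$\otimes$-proxy small objects. Then $\Susp{\cA}_\otimes$ is a compactly generated $\otimes$-aisle with Thomason filtration $\phi_\cA$. A complex $M\in\Db(X)$ belongs to $\cA$ if, and only if,
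    \begin{equation}\label{eq:membership}
        \pi(M)\in\susp{\pi(\cA)}
        \quad\text{and}\quad
        \supp\cH^i(M)\subseteq\phi_\cA(i)\ \text{ for all } i\in\mathbb{Z}.
    \end{equation}
    In particular,
    \[
        \Theta\colon\cA\mapsto\big(\susp{\pi(\cA)},\ \phi_\cA\big)
    \]
    maps such subcategories injectively to pairs of a $\otimes$-suspended subcategory of $\Dsg(X)$ and a Thomason filtration on $X$.
\end{theorem}

\subsubsection{Characterization \& classification}

Call a thick subcategory \emph{$\otimes$-thick} if it is closed under tensoring with $\Perf(X)$. A complex $M\in\Db(X)$ is \emph{$\otimes$-proxy small} if the $\otimes$-thick subcategory it generates contains a perfect complex with support $\supp M$. The next two statements are \cite[Proposition 1.2 \& Theorem 7.4]{HLLP26}.

\begin{proposition}\label{prop:lci}
    For a Noetherian scheme $X$, the following are equivalent:
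    \begin{enumerate}
        \item all local rings of $X$ are complete intersections;
        \item all objects of $\Db(X)$ are $\otimes$-proxy small;
        \item all objects of $\Db(X)$ are $t$-$\otimes$-proxy small.
    \end{enumerate}
\end{proposition}

When (1) holds, we say that $X$ is \emph{locally a complete intersection}.

\begin{theorem}\label{thm:classification}
    Suppose the Noetherian scheme $X$ is locally a complete intersection. Then $\Theta$ is a bijection from the $\otimes$-suspended subcategories of $\Db(X)$ to the pairs $(\cB,\phi)$ in which $\cB\subseteq\Dsg(X)$ is $\otimes$-thick, $\phi$ is a Thomason filtration, and $\ssupp\cB\subseteq\bigcup_n\phi(n)$.
\end{theorem}

As in \cite{HLLP26}, Stevenson's description of the possible $\cB$ makes this topological. We recover \cite[Theorems 1.3 \& 1.5]{HLLP26} in Corollaries~\ref{cor:hypersurface} and~\ref{cor:ci}.

\subsection*{Notation}

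Throughout, $X$ is a Noetherian scheme, not necessarily separated or finite dimensional. Inside the derived category $\Dqc(X)$ of complexes with quasi-coherent cohomology we have the bounded coherent complexes $\Db(X)$ and the perfect complexes $\Perf(X)$. The latter are the compact objects. We set $\Perf^{\leq N}(X)=\Perf(X)\cap\Dqc^{\leq N}(X)$, and write
\[
    \pi\colon\Db(X)\to\Dsg(X)=\Db(X)/\Perf(X)
\]
for the Verdier quotient. Subcategories are strictly full and contain $0$. Tensor products are derived. The support of a complex is the set of points where its stalk is nonzero. The fiber of a morphism is its cone shifted by $[-1]$.

\section{Preliminaries}\label{sec:prelim}

\subsection{(Pre)aisles}

A \textbf{preaisle} is a subcategory closed under $[1]$ and extensions. It is then closed under cones and finite sums. It is \textbf{suspended} if it is also closed under summands. We write $\susp{\cS}$ for the smallest suspended subcategory containing $\cS$. In $\Dqc(X)$, we write $\Susp{\cS}$ for the smallest preaisle containing $\cS$ and closed under coproducts. It is suspended by the Eilenberg swindle.

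Tensoring with a perfect complex is exact and preserves coproducts. So if $\cS$ is closed under tensoring with $\Perf^{\leq0}(X)$, then so are $\susp{\cS}$ and $\Susp{\cS}$. For the same reason, $\susp{\pi(\cA)}$ is $\otimes$-suspended whenever $\cA\subseteq\Db(X)$ is. The \textbf{compactly generated $\otimes$-aisles} are the subcategories $\Susp{\cP}_\otimes$ with $\cP\subseteq\Perf(X)$.

\subsection{Thomason filtrations}

A \textbf{Thomason filtration} is a decreasing sequence $(\phi(i))_{i\in\mathbb{Z}}$ of specialization closed subsets of $X$. Put
\[
    \cU_\phi=\{E\in\Dqc(X)\mid\supp\cH^i(E)\subseteq\phi(i)\text{ for all }i\}.
\]
By Dubey and Sahoo \cite[Theorem 4.11]{DS23}, $\phi\mapsto\cU_\phi$ is a bijection from Thomason filtrations to compactly generated $\otimes$-aisles. Since $\phi_\cS$ is the least filtration $\phi$ with $\cS\subseteq\cU_\phi$, it follows that
\begin{equation}\label{eq:DS}
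    \Susp{\cS}_\otimes=\cU_{\phi_\cS}
    \quad\text{whenever the left side is compactly generated.}
\end{equation}
In particular, $\phi=\phi_\cS$ for $\cS=\cU_\phi\cap\Perf(X)$.

\subsection{Singular support}

If $M\in\Db(X)$ has a perfect stalk at $x$, then it is perfect near $x$. Hence
\[
    \ssupp M=\{x\in X\mid M_x\text{ is not perfect}\}
\]
is closed, and $M$ is perfect on its complement. This set depends only on $\pi(M)$. For a subcategory we take the union over its objects.

\section{\texorpdfstring{$t$-proxy small $\otimes$-preaisles}{t-proxy small tensor preaisles}}\label{sec:structure}

This section proves Theorem~\ref{thm:main}. The diagram chase below is familiar from the theory of compact objects, where its dual gives statements such as Lemma~\ref{lem:compact}; see \cite[\S 2]{Nee92} and \cite[\S 3]{Rou08}. Our point is that using it in both directions proves the theorem. For thick subcategories, factorization through perfect complexes plays a similar role in \cite[\S 4]{Ste14a}, \cite{Tak25} and \cite[\S 4]{KT26}.

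\begin{lemma}\label{lem:factor}
    Let $\cA\subseteq\cU$ be subcategories of a triangulated category, with $\cA$ closed under extensions and $\cU$ closed under cones. Consider the objects $N$ such that every morphism from $N$ to an object of $\cU$ factors through an object of $\cA$. Their class is closed under extensions and direct summands.
\end{lemma}

\begin{proof}
    Summands are clear. Let $N'\to N\to N''\to N'[1]$ be a triangle with $N'$ and $N''$ in the class, and let $f\colon N\to U$ with $U\in\cU$. Factor the restriction of $f$ to $N'$ through some $A'\in\cA$, and form the triangle
    \[
        A'\to U\xrightarrow{q}U'\xrightarrow{\delta}A'[1].
    \]
    Then $U'\in\cU$, and $qf$ factors through $N''$. So $qf$ is a composite $N\xrightarrow{h}A''\xrightarrow{g}U'$ with $A''\in\cA$. Form the triangle
    \[
        A'\to A\to A''\xrightarrow{\delta g}A'[1].
    \]
    Here $A\in\cA$, and there is a morphism $(1,u,g)$ from this triangle to the previous one. As $\delta gh=\delta qf=0$, we can lift $h$ to $h'\colon N\to A$. Now $q(f-uh')=0$, so $f-uh'$ factors through $A'\to U$, and hence through $u$. Thus $f$ factors through $u\colon A\to U$.
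\end{proof}

\begin{lemma}\label{lem:compact}
    Let $\cP\subseteq\Perf(X)$ be suspended. Every morphism from a perfect complex to an object of $\Susp{\cP}$ factors through an object of $\cP$. In particular, $\Susp{\cP}\cap\Perf(X)=\cP$.
\end{lemma}

\begin{proof}
    Consider the $N\in\Dqc(X)$ such that all morphisms from perfect complexes to $N$ factor through $\cP$. This class contains $\cP$ and is closed under $[1]$. It is closed under coproducts by compactness. It is closed under extensions by Lemma~\ref{lem:factor}, applied to $\cP\subseteq\Perf(X)$ in the opposite category.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Set $\cU=\Susp{\cA\cap\Perf(X)}$, a compactly generated $\otimes$-aisle. By the definition of $t$-$\otimes$-proxy smallness, $\cU$ contains the generators of $\cA$. Hence $\cA\subseteq\cU$, and $\cU=\Susp{\cA}_\otimes=\cU_{\phi_\cA}$ by \eqref{eq:DS}.

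    Let $\cA^+\subseteq\Db(X)$ be the closure of $\cA\cup\Perf(X)$ under extensions and summands. Every morphism from an object of $\cA^+$ to an object of $\cU$ factors through $\cA$. Indeed, this is trivial for sources in $\cA$, it is Lemma~\ref{lem:compact} for perfect sources, and Lemma~\ref{lem:factor} does the rest.

    If a morphism has perfect cone, then its source lies in $\cA^+$ exactly when its target does. Isomorphisms in $\Dsg(X)$ are roofs of such morphisms, so membership in $\cA^+$ depends only on the isomorphism class in $\Dsg(X)$. Up to isomorphism, all triangles and direct sum decompositions in $\Dsg(X)$ come from $\Db(X)$. Since $\cA^+$ is suspended, so is its essential image, which therefore contains $\susp{\pi(\cA)}$.

    Consequently, a complex $M$ satisfying \eqref{eq:membership} lies in both $\cA^+$ and $\cU$. Its identity factors through $\cA$, so $M\in\cA$. Conversely, objects of $\cA$ clearly satisfy \eqref{eq:membership}.
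\end{proof}

\begin{remark}
    The hypothesis on generators was used only to get $\cA\subseteq\Susp{\cA\cap\Perf(X)}$. This inclusion is what it means for the subcategory $\cA$ to be $t$-proxy small in \cite{HLLP26}. So the proof also covers the formulation in \cite[Theorem 5.4(3)]{HLLP26}.
\end{remark}

\section{Characterizations}

This section proves Proposition~\ref{prop:lci}. We first lower the complexity of a complex at one point, and then extend the construction to $X$.

\subsection{Lowering complexity}

\begin{reminder}\label{rem:operators}
    Let $(R,\mathfrak{m},k)$ be a complete intersection, so that $\widehat{R}$ is a regular local ring modulo a regular sequence, say of length $c$. Let $M\in\Db(R)$ and $\widehat{M}=\widehat{R}\otimes_RM$. There is a homomorphism of graded $\widehat{R}$-algebras
    \[
        \widehat{R}[\chi_1,\dots,\chi_c]\to\Ext^*_{\widehat{R}}(\widehat{M},\widehat{M}),\qquad\deg\chi_i=2,
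    \]
    which makes $\Ext^*_R(M,k)=\Ext^*_{\widehat{R}}(\widehat{M},k)$ a finitely generated $k[\chi_1,\dots,\chi_c]$-module. See \cite{Gul74}, and \cite{AS98} for complexes. The \textbf{complexity} $\cx M$ is the order of the pole at $t=1$ of the Hilbert series $h_M(t)$ of this module. It is zero exactly when the module is finite dimensional, that is, when $M$ is perfect.
\end{reminder}

The next lemma is essentially due to Bergh \cite[\S 3]{Ber09}. We include the argument because we need the degree to be large.

\begin{lemma}\label{lem:local}
    Let $R$ be a complete intersection local ring, and suppose $M\in\Db(R)$ is not perfect. For arbitrarily large $d$, there is a morphism $\alpha\colon M\to M[d]$ whose fiber $F$ satisfies $\cx F<\cx M$.
\end{lemma}

\begin{proof}
    Put $H=\Ext^*_R(M,k)$. Choose a homogeneous $\chi\in k[\chi_1,\dots,\chi_c]$ of degree $d>0$ outside all associated primes of $H$ other than $(\chi_1,\dots,\chi_c)$. Passing to a power makes $d$ as large as we like. Multiplication by $\chi$ is injective on $H$ in high degrees.

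    Lift $\chi$ to an operator in $\Ext^d_{\widehat{R}}(\widehat{M},\widehat{M})=\widehat{R}\otimes_R\Ext^d_R(M,M)$. It is congruent modulo $\mathfrak{m}$ to some $\alpha\in\Ext_R^d(M,M)$. As $\mathfrak{m}H=0$, the morphism $\alpha$ acts on $H$ as $\chi$ does. For $n\gg0$ we obtain exact sequences
    \[
        0\to H^{n-d}\to H^n\to\Ext^n_R(F,k)\to0.
    \]
    So $h_F(t)$ differs from $(1-t^d)h_M(t)$ by a Laurent polynomial.
\end{proof}

\subsection{Extending morphisms}

Extending a morphism from an open subset after a twist is a classical device; compare \cite[\S 5]{TT90}. What matters here is that the bound $N$ depends only on the open subset.

\begin{lemma}\label{lem:extend}
    Let $U\subseteq X$ be open with complement $Z$. There is $N\geq0$ such that the following hold for all $M,L\in\Db(X)$.
    \begin{enumerate}
        \item Any morphism $M\to L$ which vanishes on $U$ factors through $K\otimes L$ for some $K\in\Perf(X)$ supported in $Z$.
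        \item Any morphism $M|_U\to L|_U$ extends to a morphism $M\to E\otimes L$ for some $E\in\Perf^{\leq N}(X)$ with $E|_U\cong\cO_U$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Let $j\colon U\to X$ be the inclusion, and let $\Gamma$ be the fiber of $\cO_X\to\mathbf{R}j_*\cO_U$. It is supported in $Z$ and lies in $\Dqc^{\leq N}(X)$ for some $N\geq0$. For $G\in\Dqc(X)$, the projection formula gives a natural exact sequence
    \begin{equation}\label{eq:local}
        H^0(X,\Gamma\otimes G)\to H^0(X,G)\to H^0(U,G)\xrightarrow{\partial}H^0(X,\Gamma[1]\otimes G).
    \end{equation}

    \emph{Claim.} Suppose $s\in H^0(X,G)$ vanishes on $U$. Then there is a triangle $K\to\cO_X\to E\to K[1]$, with $K\in\Perf^{\leq N}(X)$ supported in $Z$, such that $s$ maps to zero in $H^0(X,E\otimes G)$.

    We apply Lemma~\ref{lem:compact} twice, with $\cP=\cU_\phi\cap\Perf(X)$. By \eqref{eq:local}, $s\colon\cO_X\to G$ factors through $\Gamma\otimes G$. Taking $\phi$ constant with value $Z$, we factor $s$ as $\cO_X\to Q\to G$ with $Q$ perfect and supported in $Z$. The dual morphism $Q^\vee\to\cO_X$ factors through $\Gamma$, since $Q^\vee|_U=0$. Taking $\phi(i)=Z$ for $i\leq N$ and $\phi(i)=\varnothing$ otherwise, we factor it as $Q^\vee\to K\to\cO_X$ with $K$ as required. Let $E$ be the cone of $K\to\cO_X$. The composite $Q^\vee\to\cO_X\to E$ is zero, and by duality so is $\cO_X\to Q\to E\otimes Q$. This proves the claim. Note that $E\in\Perf^{\leq N}(X)$, and that $\cO_X\to E$ is invertible on $U$.

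    Now put $G=\mathbf{R}\mathcal{H}\mathit{om}(M,L)$, which lies in $\Dqc(X)$ by \cite[Tag 0A6H]{Stacks}. For perfect $E$ we have $H^0(X,E\otimes G)=\Hom(M,E\otimes L)$, and likewise on $U$. In (1), the claim makes $M\to L\to E\otimes L$ zero, so $M\to L$ factors through $K\otimes L$. In (2), view the morphism as $\alpha\in H^0(U,G)$ and apply the claim to the section $\partial\alpha$ of $\Gamma[1]\otimes G$. By naturality, $\partial$ kills the image of $\alpha$ in $H^0(U,E\otimes G)$. That image therefore lifts to $H^0(X,E\otimes G)$.
\end{proof}

\subsection{Result}

\begin{proposition}\label{prop:triangle}
    Suppose $X$ is locally a complete intersection. For all $M\in\Db(X)$ and $n\geq1$, there is a triangle
    \[
        P\to M\to C\to P[1]
    \]
    with $P\in\Perf(X)\cap\susp{M}_\otimes$ and $C\in\susp{M}_\otimes[n]$.
\end{proposition}

\begin{proof}
    Put $\cC=\susp{M}_\otimes[n]$. Consider the morphisms $P\to M$ in $\Db(X)$ with cone in $\cC$, such as the identity. For each of them $P\in\susp{M}_\otimes$, because $n\geq1$. As $X$ is Noetherian, we can choose one with $\ssupp P$ minimal. Suppose this set contains a point $x$. Among the choices with the same singular support, take one with $\cx P_x$ least.

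    Fix an affine open $U\ni x$, and let $N$ be as in Lemma~\ref{lem:extend}. Lemma~\ref{lem:local} gives $\alpha\colon P_x\to P_x[d]$, with $d\geq N+n$, whose fiber has smaller complexity than $P_x$. After multiplication by a unit of $\cO_{X,x}$, the morphism $\alpha$ is defined on $U$. Extend it by Lemma~\ref{lem:extend}(2), and form the triangle
    \[
        P'\to P\to E\otimes P[d]\to P'[1].
    \]
    The third term is $(E[N]\otimes P)[d-N]$, which lies in $\cC$. By the octahedral axiom, the cone of $P'\to M$ lies in $\cC$ too. But $\ssupp P'\subseteq\ssupp P$ and $\cx P'_x<\cx P_x$, contrary to our choices. So $P$ is perfect.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lci}]
    $(1)\Rightarrow(3)$. Given $M\in\Db(X)$, take the triangle of Proposition~\ref{prop:triangle} with $n=1$. As $C\in\cU_{\phi_M}[1]$, we have
    \[
        \phi_M(i)\subseteq\phi_P(i)\cup\phi_C(i)\subseteq\phi_P(i)\cup\phi_M(i+1).
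    \]
    Since $\phi_M(i)$ is empty for $i\gg0$, descending induction gives $\phi_M(i)\subseteq\phi_P(i)$ for all $i$. So $M\in\Susp{P}_\otimes$ by \eqref{eq:DS}. Hence $\Susp{M}_\otimes=\Susp{P}_\otimes$ is compactly generated. By Lemma~\ref{lem:compact}, its perfect complexes lie in $\susp{P}_\otimes\subseteq\susp{M}_\otimes$.

    $(3)\Rightarrow(2)$. The perfect complexes in $\susp{M}_\otimes$ generate an aisle containing $M$, so the union of their supports is $\supp M$. Finitely many of them cover the generic points of $\supp M$, and their sum has support $\supp M$.

    $(2)\Rightarrow(1)$. We localize, as in \cite{HLLP26}. Each object of $\Db(\cO_{X,x})$ is the stalk of some $M\in\Db(X)$. Stalks of objects in the $\otimes$-thick subcategory generated by $M$ lie in the thick subcategory generated by $M_x$. So every object of $\Db(\cO_{X,x})$ is proxy small. A Noetherian local ring with this property is a complete intersection, by Pollitz \cite[Theorem 5.2]{Pol19}.
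\end{proof}

\section{Classification}

It remains to find the image of $\Theta$. The two facts we need correspond to \cite[Lemmas 7.1 \& 7.3]{HLLP26}; for the second, see also \cite{Orl11}. Both can be read off Proposition~\ref{prop:triangle}.

\begin{lemma}\label{lem:sg}
    Suppose $X$ is locally a complete intersection.
    \begin{enumerate}
        \item Every $\otimes$-suspended subcategory of $\Dsg(X)$ is $\otimes$-thick.
        \item For each $M\in\Db(X)$, there is a perfect complex $K$ supported in $\ssupp M$ such that $\pi(M)$ is a summand of $\pi(K\otimes M)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    The morphism $M\to C$ of Proposition~\ref{prop:triangle} is invertible in $\Dsg(X)$. Taking $n=1$, we see that a $\otimes$-suspended subcategory containing $\pi(M)$ contains $\pi(M)[-1]$. As each perfect complex has a shift in $\Perf^{\leq0}(X)$, this proves (1).

    For (2), put $U=X\setminus\ssupp M$. Since $M|_U$ is perfect and $\mathbf{R}\Gamma(U,-)$ has finite cohomological dimension on $\Dqc(U)$, there are no nonzero morphisms from $M|_U$ to $\Dqc^{\leq-m}(U)$ for $m\gg0$. So $M\to C$ vanishes on $U$ when $n$ is large. By Lemma~\ref{lem:extend}(1), it factors through $K\otimes C$ with $K$ as required. Finally, $\pi(K\otimes C)\cong\pi(K\otimes M)$.
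\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
    By Proposition~\ref{prop:lci} and Theorem~\ref{thm:main}, $\Theta$ is defined and injective on all $\otimes$-suspended subcategories $\cA$. Its values have the stated form, by Lemma~\ref{lem:sg}(1) and because
    \[
        \ssupp\susp{\pi(\cA)}=\ssupp\cA\subseteq\bigcup_n\phi_\cA(n).
    \]

    Given a pair $(\cB,\phi)$ as in the statement, consider the $\otimes$-suspended subcategory $\cA=\cU_\phi\cap\pi^{-1}(\cB)$. It contains $\cU_\phi\cap\Perf(X)$, so $\phi_\cA=\phi$. Clearly $\susp{\pi(\cA)}\subseteq\cB$. Conversely, let $\pi(M)\in\cB$ and take $K$ from Lemma~\ref{lem:sg}(2). The closed set $\ssupp M$ has finitely many generic points, so it lies in a single $\phi(m)$. Hence $(K\otimes M)[r]\in\cA$ for $r\gg0$. Since $\susp{\pi(\cA)}$ is thick, it contains $\pi(M)$.
\end{proof}

\begin{corollary}\label{cor:hypersurface}
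    Suppose $X$ is separated and has only hypersurface singularities. Then $\cA\mapsto(\ssupp\cA,\phi_\cA)$ is a bijection from the $\otimes$-suspended subcategories of $\Db(X)$ to the pairs $(W,\phi)$ in which $W\subseteq\sing(X)$ is specialization closed, $\phi$ is a Thomason filtration on $X$, and $W\subseteq\bigcup_n\phi(n)$.
\end{corollary}

\begin{proof}
    For such $X$, Stevenson proved that $\ssupp$ is a bijection from the $\otimes$-thick subcategories of $\Dsg(X)$ to the specialization closed subsets of the singular locus $\sing(X)$ \cite[\S 7]{Ste14b}. Substitute this into Theorem~\ref{thm:classification}.
\end{proof}

\subsection{Complete intersection schemes}

\begin{setup}\label{setup:ci}
    Let $T$ be a separated regular Noetherian scheme of finite dimension, and let $X$ be the zero scheme of a regular section of a vector bundle $\cE$ on $T$. (Regularity of the section is implicit in \cite[Example 1.4]{HLLP26}.) The induced section of $\cO_\cE(1)$ cuts out a hypersurface $Y\subseteq\mathbb{P}(\cE^\vee)$. We have a projection and a closed immersion
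    \[
        X\xleftarrow{\ p\ }X\times_T\mathbb{P}(\cE^\vee)\xrightarrow{\ i\ }Y.
    \]
    The functor $\Phi=i_*p^*$ induces an equivalence $\Dsg(X)\to\Dsg(Y)$, by \cite{Orl06} and \cite[Appendix A]{BW15}.

    Assume moreover that $X$ has the resolution property and that $\cO_\cE(1)$ is ample. Then $\cB\mapsto\ssupp\Phi(\cB)$ is a bijection from the thick subcategories of $\Dsg(X)$ to the specialization closed subsets of $\sing(Y)$. Its inverse sends $W$ to $\{B\mid\ssupp\Phi(B)\subseteq W\}$. See \cite[Theorem 8.8]{Ste14b} and \cite[\S 2]{Ste14a}.
\end{setup}

\begin{corollary}\label{cor:ci}
    In Setup~\ref{setup:ci}, $\cA\mapsto(\ssupp\Phi(\cA),\phi_\cA)$ is a bijection from the $\otimes$-suspended subcategories of $\Db(X)$ to the pairs $(W,\phi)$ in which $W\subseteq\sing(Y)$ is specialization closed, $\phi$ is a Thomason filtration on $X$, and $p(i^{-1}W)\subseteq\bigcup_n\phi(n)$.
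\end{corollary}

\begin{proof}
    Locally on $T$, a perfect complex $E$ on $X$ is finitely built by $\cO_X$. So $\ssupp\Phi(E\otimes M)\subseteq\ssupp\Phi(M)$, and all thick subcategories of $\Dsg(X)$ are $\otimes$-thick. By Theorem~\ref{thm:classification}, it now suffices to show that
    \[
        \ssupp M=p\big(i^{-1}\ssupp\Phi(M)\big)\quad\text{for all }M\in\Db(X).
    \]
    Both sides are closed, as $p$ is proper. For an open $T'\subseteq T$, the equivalence of Setup~\ref{setup:ci} for $T'$ shows that $M$ is perfect over $T'$ exactly when $\Phi(M)$ is. Since $\Phi(M)$ is supported in the image of $i$, the two closed sets miss the same open subsets. So they are equal.
\end{proof}

\end{document}
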